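\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{propos}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Bases of dilations and translations]
{Bases of dilations and translations in $L^p(\mathbb{R})$ and a $T(1)$ theorem for invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $1<p<\infty$. We prove that every unconditional basis of $L^p(\R)$ of the form $\{\psi(2^jt-k)\}_{j,k\in\Z}$ is equivalent to the Haar system and is a Riesz basis of $L^2(\R)$. For mean zero generators with suitably decaying local variation, we characterize both the unconditional bases and the bases with summation by scales. The criteria involve only the norms of two sequences of dual functions, and no multiresolution structure is assumed. The proofs rest on an inversion theorem for almost diagonal matrices. It also shows that a Calder\'on--Zygmund operator on $\R$ with $T1=T^*1=0$ and kernel smoothness $s>1/2$ is invertible in $L^2$ if and only if the equations $Tu=1_I$ and $T^*v=1_I$ have solutions of norm $O(|I|^{1/2})$. This fails for every $s<1/2$.
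\end{abstract}

\maketitle

\section{Introduction and main results}

The Haar system, the model unconditional basis of $L^p$, $1<p<\infty$, is produced from the single function $h=1_{(0,\frac12]}-1_{(\frac12,1]}$ by dyadic changes of variable. A basic problem, common to the theory of function series and to wavelet theory, is to decide which other functions can take the place of $h$.

\begin{definition}
Let $\D_j$ consist of the intervals $I=(k2^{-j},(k+1)2^{-j}]$, $k\in\Z$, and let $\D=\bigcup_{j\in\Z}\D_j$. The system of dilations and translations of a function $\psi$ on $\R$ is the family $\psi_I(t):=\psi(2^jt-k)$, $I\in\D$.
\end{definition}

Define a linear operator by $T_\psi h_I=\psi_I$. The system is a basis in $L^p=L^p(\R)$ equivalent to the Haar system precisely when $T_\psi$ extends to an isomorphism of $L^p$ onto itself.

If $\psi=f$ has mean zero and is supported in $[0,1]$, then $T_f$ is triangular. In this setting Terekhin \cite{T} studied Riesz bases by means of the \emph{dual function} $g$, the formal solution of $T_fg=h$. Astashkin and Terekhin \cite{AT18,AT} settled the equivalence problem for first-order Haar chaoses $f=\sum_{k\ge0}c_kh_{(0,2^{-k}]}$, by reducing it to multipliers of power series in one variable. For this class they found that equivalence in $L^p$ forces equivalence in $L^2$, and that for $p<2$ there are bases which are not equivalent to the Haar system.

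For a general $\psi$ there is neither triangularity nor a scalar symbol, and the biorthogonal system need not consist of dilations and translations of one function. The theorems of Gripenberg \cite{Gr}, Wojtaszczyk \cite{W} and Pompe \cite{P} start from an orthonormal wavelet, or a biorthogonal pair of wavelets, and deduce unconditionality in $L^p$ from decay assumptions. Cohen and Daubechies \cite{CD} gave a Riesz basis criterion for biorthogonal wavelets coming from finite filters. Outside such structures one meets a serious obstacle: Wiener's lemma fails for almost diagonal matrices. Examples of Tchamitchian and Lemari\'e show that a smooth, well localized system which behaves perfectly in $L^2$ may even be incomplete in $L^p$. See \cite{M}, and also \cite{BL}, where sufficient conditions for expansions in $L^p$ are obtained by perturbation.

The aim of this paper is to give necessary and sufficient conditions in the general setting. The first result needs no assumption on the generator.

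\begin{theorem}\label{t.1}
Let $1<p<\infty$ and $\psi\in L^p$. If $\{\psi_I\}$ is an unconditional basis in $L^p$, then it is a basis equivalent to the Haar system in $L^r$ for every $r$ between $p$ and $2$, both ends included. In particular, it is a Riesz basis in $L^2$.
\end{theorem}

For the criteria some regularity is indispensable (see Example~\ref{e.rough}). We call $\psi$ \emph{regular} if
$$
\int_\R\psi(t)\,dt=0,\qquad |\psi(n)|+\operatorname{Var}_{[n,n+1]}\psi\le C(1+|n|)^{-3},\quad n\in\Z.
$$
This class contains all mean zero Schwartz functions and all compactly supported mean zero functions of bounded variation. For a regular $\psi$ the operator $T_\psi$ is bounded in every $L^p$, $1<p<\infty$ (Lemma~\ref{l.reg}). We put $(x,y)=\int_\R xy\,dt$, take adjoints with respect to this bilinear form, and write $p'=p/(p-1)$.

\begin{definition}
A regular function $\psi$ satisfies condition $(D_p)$ if there are functions $g_k\in L^p$ and $g^k\in L^{p'}$, $k\in\Z$, such that
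$$
T_\psi g_k=T_\psi^*g^k=h(\cdot-k),\qquad \sup_{k}\,(\|g_k\|_p+\|g^k\|_{p'})<\infty.
$$
\end{definition}

The functions $g_k$ replace the dual function of \cite{T}. The requirement on $g^k$ says that the system is uniformly minimal. No decay or smoothness of these functions is required, nor any estimate for their linear combinations.

We say that $\{\psi_I\}$ is a \emph{basis by scales} in $L^p$ if it has a biorthogonal system $\{\psi^I\}\subset L^{p'}$ and
$$
x=\sum_{j\in\Z}\ \sum_{I\in\D_j}(x,\psi^I)\psi_I,\qquad x\in L^p.
$$
Here $\D_j$ is ordered from left to right, and both halves of each two-sided series must converge in $L^p$.

\begin{theorem}\label{t.2}
Let $1<p<\infty$, and let $\psi$ be regular. The following are equivalent:

(i) $\{\psi_I\}$ is a basis by scales in $L^p$;

(ii) condition $(D_p)$ holds;

(iii) the matrix of $T_\psi$ with respect to the $L^p$-normalized Haar system is invertible in $\ell^p(\D)$.

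In particular, $\{\psi_I\}$ is a Riesz basis in $L^2$ if and only if $(D_2)$ holds.
\end{theorem}

For $p\ne2$ such a basis can be conditional. The next theorem tells exactly when it is not.

\begin{theorem}\label{t.3}
Let $1<p<\infty$, and let $\psi$ be regular. The following are equivalent:

(i) $\{\psi_I\}$ is an unconditional basis in $L^p$;

(ii) $\{\psi_I\}$ is a basis in $L^p$ equivalent to the Haar system;

(iii) $\{\psi_I\}$ is a basis by scales both in $L^p$ and in $L^2$;

(iv) condition $(D_2)$ holds, and its solutions satisfy $\sup_k\|g_k\|_p<\infty$ in the case $p\ge2$, or $\sup_k\|g^k\|_{p'}<\infty$ in the case $p\le2$.

The set of such $p$ is either empty or an open interval containing $2$.
\end{theorem}

On $[0,1]$ a single function decides everything. Thus the pattern found in \cite[Example~1]{AT} for chaoses with polynomial symbols persists for all generators of bounded variation.

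\begin{corollary}\label{c.1}
Let $1<p<\infty$, and let $f\in BV[0,1]$ have mean zero and $(f,h)\ne0$. Let $g$ be the formal Haar series on $(0,1]$ with $T_fg=h$. The system $\{f_I\}_{I\subset(0,1]}$, in its natural order, is a Schauder basis in the mean zero subspace of $L^p[0,1]$ if and only if $g\in L^p$. It is a basis equivalent to the Haar system if and only if $g\in L^{\max(p,2)}$.
\end{corollary}

The inversion theorem behind these results uses no invariance under dilations or translations, so it applies to singular integrals. By a \emph{Calder\'on--Zygmund operator of order} $s\in(0,1]$ we mean a bounded operator in $L^2$ which is represented, off the support of a function, by a kernel with $|K(t,\tau)|\le C|t-\tau|^{-1}$ and
$$
|K(t,\tau)-K(t',\tau)|+|K(\tau,t)-K(\tau,t')|\le \frac{C|t-t'|^s}{|t-\tau|^{1+s}},\qquad |t-t'|\le\tfrac12|t-\tau|.
$$
By the $T(1)$ theorem of David and Journ\'e \cite{DJ}, boundedness of singular integrals can be tested on indicators of intervals. It turns out that on the line, under the usual cancellation condition, so can invertibility.

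\begin{theorem}\label{t.4}
Let $T$ be a Calder\'on--Zygmund operator on $\R$ of order $s>1/2$ such that $T1=T^*1=0$ in $BMO$.

(a) $T$ is invertible in $L^2$ if and only if for every $I\in\D$ there are $u,v\in L^2$ with
$$
Tu=T^*v=1_I,\qquad \|u\|_2+\|v\|_2\le C|I|^{1/2},
$$
where $C$ does not depend on $I$.

(b) Suppose this holds, $2<p<\infty$ and $s>1/p'$. Then $T^{-1}$ extends boundedly to $L^p$ if and only if $\|T^{-1}1_I\|_p\le C|I|^{1/p}$ for all $I\in\D$.
\end{theorem}

Part (a) is false for each $s<1/2$, and in $\R^d$, $d\ge2$, it is false for each $s<1$ (Example~\ref{e.cz}). The theorem applies with $s=1$ to the frame operator $T_\psi T_{\bar\psi}^*$ of a mean zero Schwartz function. Hence it characterizes the wavelet frames of this kind for which the inverse frame operator is bounded in $L^p$; compare the sufficient conditions in \cite{BL}.

The main idea is that in dimension one the commutator of an almost diagonal matrix with a Lipschitz cut-off maps $\ell^p$ into $\ell^1$. On $\ell^1$ the formal inverse is controlled by its separate columns. We turn this into exponential decay by a version of Widman's hole-filling argument \cite{Wi}; the effect resembles Datko's theorem \cite{D} for semigroups. The inverse is then reassembled from dyadic shifts, as in Figiel's proof of the $T(1)$ theorem \cite{F}.

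Scalars are complex. The signs $\lesssim$ and $\simeq$ denote one- and two-sided estimates with constants independent of the intervals, levels and vectors involved. The constants $\varepsilon>0$ and $\theta\in(0,1)$ are equally uniform and may change from one occurrence to the next. We write $\br n=1+|n|$.

\section{Preliminaries and auxiliary results}

\subsection{Dyadic intervals and Haar series}

An interval $Q\in\D_j$ has \emph{level} $j(Q)=j$. Its parent is denoted by $\widehat Q$, and
\begin{gather*}
Q\dotplus n=Q+n|Q|,\qquad \D_a(Q)=\{I\in\D_{j+a}:I\subset Q\},\quad a\ge0,\\
B(Q)=\{I\in\D:I\subset 3Q,\ |I|\le|Q|\}.
\end{gather*}
For sequences indexed by $\D$ we denote by $|\cdot|_r$ the $\ell^r$-norm, by $\br{\cdot,\cdot}$ the bilinear pairing, by $e_I$ the unit vectors, and by $P_j$ the restriction to $\D_j$. We also put
$$
[u]_{p,q}=\Bigl(\sum_{j\in\Z}|P_ju|_p^q\Bigr)^{1/q}.
$$

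The \emph{$p$-coordinates} of a formal series $x=\sum\xi_Ih_I$ are $x^{(p)}(I)=\xi_I|I|^{1/p}$. Letting $P_j$ act on series too, we have $\|P_jx\|_p=|P_jx^{(p)}|_p$. In these coordinates an operator $T$ has the matrix $T^{(p)}$ with entries
$$
t^{(p)}_{IJ}=|I|^{-1/p'}|J|^{-1/p}(Th_J,h_I).
$$
Its transpose is $(T^*)^{(p')}$.

We use the following classical facts, valid for $1<p<\infty$.

(A) Paley's inequality: $\|\sum\xi_Ih_I\|_p\simeq\|(\sum|\xi_I|^21_I)^{1/2}\|_p$. More generally, $\|\sum\xi_nx_n\|_p\simeq\|(\sum|\xi_nx_n|^2)^{1/2}\|_p$ for every unconditional basis $\{x_n\}$ in $L^p$ \cite{LT}. Paley's and Minkowski's inequalities give
\begin{equation}\label{cotype}
[x^{(p)}]_{p,q}\lesssim\|x\|_p,\qquad q\ge\max(p,2).
\end{equation}

(B) The estimate $\|(\sum|Ux_n|^2)^{1/2}\|_p\le C\|(\sum|x_n|^2)^{1/2}\|_p$ holds with $C=\|U\|$ for each bounded linear operator $U$ in $L^p$ (Marcinkiewicz--Zygmund), and with $C=C_p$ for the Hardy--Littlewood maximal operator $U=M$ (Fefferman--Stein); see \cite{GR}.

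(C) The Gurarii--James theorem \cite{GG,J}: for each $K$ there are $q<\infty$ and $C$ such that $(\sum\|x_n\|_p^q)^{1/q}\le C\|\sum x_n\|_p$ for every finite basic sequence in $L^p$ with basis constant at most $K$.

\subsection{Dyadic shifts}

The set $\D_a(Q)\times\D_b(Q\dotplus n)$ is called a \emph{cell of the first kind} if $|n|\le1$ and $ab=0$. It is a \emph{cell of the second kind} if $2\le|n|\le3$ and the parents of $Q$ and $Q\dotplus n$ are adjacent.

The cells partition $\D\times\D$. Indeed, given $I$ and $J$, follow their ancestors upwards, starting at the level of the longer interval. Eventually the ancestors are equal or adjacent, and from then on they remain so. If this happens at once, the pair lies in a cell of the first kind. Otherwise the last separated ancestors determine a cell of the second kind. The restriction of a matrix $G$ to a cell is denoted by $G^{a,b}_{Q,n}$.

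\begin{lemma}\label{l.shift}
Fix $a,b\ge0$, $n\in\Z$ and $2\le r<r_1<\infty$. For each $Q\in\D$ let $S_Q$ map the span of $\{h_J:J\in\D_b(Q\dotplus n)\}$ linearly into the span of $\{h_I:I\in\D_a(Q)\}$, with
$$
|Q|^{-1/r_1}\|S_Qx\|_{r_1}\le\lambda|Q|^{-1/2}\|x\|_2.
$$
Then the direct sum $S$ of these maps satisfies $\|Sx\|_r\le C_{r,r_1}\lambda\br n^{1/2}\|x\|_r$.
\end{lemma}

\begin{proof}
Write a Haar polynomial as $x=\sum x_Q$, with $x_Q$ in the domain of $S_Q$. Let $\rho=(r_1/2)'$ and $w\ge0$. By H\"older's inequality,
$$
\int|S_Qx_Q|^2w\le\lambda^2\|x_Q\|_2^2\Bigl(\frac1{|Q|}\int_Qw^\rho\Bigr)^{1/\rho}
\lesssim\lambda^2\br n\int|x_Q|^2(Mw^\rho)^{1/\rho}.
$$
Since $\rho<(r/2)'$, the map $w\mapsto(Mw^\rho)^{1/\rho}$ is bounded in $L^{(r/2)'}$. Sum over $Q$, take the supremum over $w$ in the unit ball of this space, and apply (A).
\end{proof}

\subsection{Almost diagonal matrices}

\begin{definition}
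Let $1<p<\infty$. A matrix $T=(t_{IJ})_{I,J\in\D}$ belongs to the class $\A_p$ if, for some $\delta>0$ and some $\beta$ with $\max(1/p,1/p')<\beta<1$,
\begin{equation}\label{AD}
\sum_{J\in\D_m(I\dotplus n)}(|t_{IJ}|+|t_{JI}|)\lesssim2^{-\delta m}\br n^{-1-\beta},\qquad I\in\D,\ m\ge0,\ n\in\Z.
\end{equation}
\end{definition}

The class $\A_p=\A_{p'}\subset\A_2$ is stable under transposition. By Schur's test, $P_iTP_l$ has norm $\lesssim2^{-\delta|i-l|}$ in every $\ell^r$, even if its entries are replaced by their moduli. Hence $T$ acts on all sequences with $\sup_j|P_ju|_r<\infty$. If $|P_ju|_r\to0$ as $|j|\to\infty$ and $\Pi=\sum_{j=L_1}^{L_2}P_j$, then
\begin{equation}\label{flux}
\sum_i|P_i(T\Pi-\Pi T)u|_r\lesssim\sum_l\bigl(2^{-\delta|l-L_1|}+2^{-\delta|l-L_2|}\bigr)|P_lu|_r\to0
\end{equation}
as $L_1\to-\infty$ and $L_2\to\infty$.

Conjugation by a dyadic dilation preserves \eqref{AD}, and all the hypotheses of Sections~\ref{s.inv} and~\ref{s.p}, with the same constants. So in proving an estimate attached to an interval we may assume that this interval has length $1$.

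\begin{lemma}\label{l.reg}
Let $\psi$ be regular. For all $p,r\in(1,\infty)$ we have $T_\psi^{(r)}\in\A_p$, and $T_\psi$ is bounded in $L^p$.
\end{lemma}

\begin{proof}
It is enough to check \eqref{AD} for $I=(0,1]$. Let $J=(k2^{-m},(k+1)2^{-m}]$ run over $\D_m(I\dotplus n)$. Since $|(\psi,h_J)|\le|J|\operatorname{Var}_J\psi$, we get $\sum_J|t^{(r)}_{JI}|\lesssim2^{-m/r}\br n^{-3}$. The primitive $\Psi(t)=\int_{-\infty}^t\psi$ is $O(\br t^{-2})$, and
$$
(\psi_J,h)=2^{-m}\bigl(2\Psi(2^{m-1}-k)-\Psi(-k)-\Psi(2^m-k)\bigr).
$$
Summing over $2^mn\le k<2^m(n+1)$, we get $\sum_J|t^{(r)}_{IJ}|\lesssim2^{-m/r'}\br n^{-2}$.

Now let $2\le p<r_1$. Split the matrix over the sets $\D_m(Q)\times\{Q\dotplus n\}$, $m\ge0$, and $\{Q\}\times\D_m(Q\dotplus n)$, $m\ge1$. For fixed $m$ and $n$, Lemma~\ref{l.shift} applies to each family with $\lambda\lesssim2^{-\varepsilon m}\br n^{-2}$. For the first family this follows from the estimates for $T_\psi^{(r_1)}$, and for the second from those for $T_\psi^{(2)}$. Summation over $m$ and $n$ proves boundedness in $L^p$. The same argument for $T_\psi^*$ covers $p<2$.
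\end{proof}

\subsection{Commutators with cut-offs}

For $Q\in\D$ let $\chi_Q$ be multiplication by the sequence
$$
\chi_Q(I)=\begin{cases}\max\bigl(0,1-\operatorname{dist}(c_I,Q)/|Q|\bigr),&|I|\le|Q|,\\ 0,&|I|>|Q|,\end{cases}
$$
where $c_I$ is the centre of $I$. It equals $1$ for $I\subset Q$ and vanishes outside $B(Q)$. Given $T\in\A_p$, $Q\in\D_j$ and $i,l\in\Z$, put
$$
K^Q=T\chi_Q-\chi_QT,\qquad K^Q_{il}=P_{j+i}K^QP_{j+l}.
$$
Whenever $K^Q_{il}$ appears, we use the notation
$$
\kappa=\max(0,\min(i,l)),\qquad m=|i-l|,
$$
and $Q^*$ denotes the interval of level $j+\min(0,i,l)$ containing $Q$. If $i,l<0$, then $K^Q_{il}=0$, and we disregard such pairs. For all other pairs $|i|+|l|\le2(\kappa+m)$.

\begin{lemma}\label{l.comm}
Let $T$ satisfy \eqref{AD}.

(a) Every row and column of $K^Q_{il}$ has $\ell^1$-norm $\lesssim2^{-\beta\kappa-\delta m}$.

(b) The sum of the moduli of the entries of $K^Q_{il}$ in the columns $J\subset Q^*\dotplus n$ is $\lesssim2^{(1-\beta)\kappa-\delta m}\br n^{-1-\beta}$.

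(c) For $1<r<\infty$,
$$
\Bigl(\sum_{Q\in\D_j}|K^Q_{il}u|_1^r\Bigr)^{1/r}\lesssim2^{(1/r'-\beta)\kappa-\delta m}|P_{j+l}u|_r.
$$
\end{lemma}

\begin{proof}
The entries are $t_{IJ}(\chi_Q(J)-\chi_Q(I))$. Group the pairs $(I,J)$ according to the intervals $I'\supset I$ and $J'\supset J$ of level $j+\min(i,l)$. If $J'=I'\dotplus\nu$, then the sum of $|t_{IJ}|$ over the group is $\lesssim2^{-\delta m}\br\nu^{-1-\beta}$. For each pair in the group,
$$
\sum_{Q\in\D_j}|\chi_Q(J)-\chi_Q(I)|\le6\min(1,2^{-\kappa}\br\nu).
$$
Since $\sum_\nu\br\nu^{-1-\beta}\min(1,2^{-\kappa}\br\nu)\lesssim2^{-\beta\kappa}$, we obtain (a), even after summation over $Q\in\D_j$.

There are $2^\kappa$ intervals $J'\subset Q^*\dotplus n$, so the same calculation gives (b) for $|n|\le2$. If $|n|\ge3$, a nonzero entry requires $I'\subset3Q^*$. This leaves $3\cdot4^\kappa$ groups, each with $|\nu|\gtrsim2^\kappa|n|$, and (b) follows again.

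Finally, let $\gamma_Q(J)$ be the $\ell^1$-norm of column $J$ of $K^Q_{il}$. We have shown that $\sum_J\gamma_Q(J)\lesssim2^{(1-\beta)\kappa-\delta m}$ and $\sum_Q\gamma_Q(J)\lesssim2^{-\beta\kappa-\delta m}$. Thus (c) follows from
$$
|K^Q_{il}u|_1^r\le\Bigl(\sum_J\gamma_Q(J)\Bigr)^{r-1}\sum_J\gamma_Q(J)|u(J)|^r.\qedhere
$$
\end{proof}

For $r=p$ the factor in (c) is at most $2^{-\varepsilon(|i|+|l|)}$. In particular, $K^Qu\in\ell^1$ whenever $\sup_j|P_ju|_p<\infty$.

\section{Inversion of almost diagonal matrices}\label{s.inv}

We first show that summability of the columns of a formal inverse improves itself to exponential decay towards the small scales.

\begin{lemma}\label{l.hole}
Let $T\in\A_p$ and $p\le q<\infty$. Suppose that $Tu^I=e_I$ and $[u^I]_{p,q}\le A$ for all $I\in\D$. Put $Gw=\sum_Iw(I)u^I$ for $w\in\ell^1$, and assume that $\chi_Qu^I=GK^Qu^I$ whenever $|Q|<|I|$. Then
\begin{equation}\label{col}
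|P_{j(I)+a}u^I|_p\lesssim\theta^a,\qquad a\ge0.
\end{equation}
Moreover, for each $\varepsilon>0$ there is $\theta<1$ such that, for all $j\in\Z$,
\begin{equation}\label{col2}
|P_{j+a}Gz|_p\lesssim\theta^a\sup_{i\in\Z}2^{\varepsilon|i|}|P_{j+i}z|_1,\qquad a\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $|I|=1$, $u=u^I$ and $E_i=|P_iu|_p^p\le A^p$. For $j\ge1$ and $Q\in\D_j$ we have $[\chi_Qu]_{p,q}\le A|K^Qu|_1$. By H\"older's inequality and Lemma~\ref{l.comm}(c), for every positive integer $L$,
\begin{align*}
\sum_{i=j}^{j+L-1}E_i&\le\sum_{Q\in\D_j}\sum_{i=j}^{j+L-1}|P_i\chi_Qu|_p^p
\le L^{1-p/q}A^p\sum_{Q\in\D_j}|K^Qu|_1^p\\
&\le CL^{1-p/q}\sum_{l\in\Z}2^{-\varepsilon|l-j|}E_l.
\end{align*}
For $j\le0$ we simply bound the left-hand side by $LA^p$.

Let $L\ge2/\varepsilon$, $\omega_j=2^{-|j-a|/L}$ and $W=\sum_i\omega_iE_i<\infty$. Then
$$
\sum_{j=i-L+1}^i\omega_j\ge\frac L2\,\omega_i,\qquad \sum_j\omega_j2^{-\varepsilon|l-j|}\le C_\varepsilon\omega_l.
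$$
Multiplying our inequalities by $\omega_j$ and summing over $j\in\Z$, we get
$$
\frac L2\,W\le C'L^{1-p/q}W+LA^p\sum_{j\le0}\omega_j,
$$
with $C'$ independent of $L$. Fix $L$ so large that $C'L^{-p/q}\le1/4$. Then $E_a\le W\lesssim2^{-a/L}$, which is \eqref{col}.

By \eqref{col}, $|P_{j+a}Gz|_p\lesssim\sum_i\theta^{\max(a-i,0)}|P_{j+i}z|_1$. Splitting this sum at $i=a/2$ gives \eqref{col2}.
\end{proof}

The next proposition is the central step of the paper.

\begin{propos}\label{p.inv}
Let $T\in\A_p$ and $q<\infty$. Suppose that for every $I\in\D$ there are sequences $u^I$ and $v^I$ such that
$$
Tu^I=T^*v^I=e_I,\qquad [u^I]_{p,q}+[v^I]_{p',q}\le A.
$$
Then $T$ is invertible in $\ell^p$, the inverse $G$ has columns $u^I$ and rows $v^I$, and
\begin{equation}\label{cells}
\|G^{a,b}_{Q,n}\|_{\ell^p\to\ell^p}\lesssim\theta^{a+b},\qquad \|P_iGP_l\|_{\ell^p\to\ell^p}\lesssim\theta^{|i-l|}.
\end{equation}
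\end{propos}

The hypothesis is clearly necessary for invertibility. So \eqref{cells} holds for every $T\in\A_p$ that is invertible in $\ell^p$.

\begin{proof}
We may assume that $q\ge\max(p,p')$. Define $G$ on $\ell^1$ as in Lemma~\ref{l.hole}; then $TGw=w$.

\emph{Step 1: a commutator identity.} Let $[u]_{p,q}<\infty$ and $Tu\in\ell^1$. If $\Pi$ from \eqref{flux} includes the level of $J$, then
$$
u(J)=\br{\Pi u,T^*v^J}=\br{T\Pi u,v^J},
$$
all sums being absolutely convergent. By \eqref{flux}, in the limit $u(J)=\br{Tu,v^J}$. Taking $u=u^I$, we find $u^I(J)=v^J(I)$. Hence the formula just obtained reads $u=GTu$. Apply it to $u=\chi_QGw$, for which $Tu=\chi_Qw+K^QGw\in\ell^1$. This yields
\begin{equation}\label{ident}
\chi_QGw=GK^QGw\qquad\text{if } w\in\ell^1\text{ vanishes on }B(Q).
\end{equation}
So Lemma~\ref{l.hole} applies.

Call $w\in\ell^1$ \emph{flat} if it is supported on a single level. Since $Gw(J)=\br{w,v^J}$, we have
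\begin{equation}\label{sup}
|Gw|_\infty\le A|w|_p\qquad\text{for flat }w.
\end{equation}

\emph{Step 2: polynomial growth.} For $N\ge0$ let $X_N$ be the supremum of $|1_{\D_a(R)}Gw|_p$ over all $R\in\D$, $0\le a\le N$, and flat $w$ with $|w|_p\le1$. By \eqref{sup}, $X_N\le A2^{N/p}<\infty$. Choose $\eta\in(0,1)$ with $1/p+\eta/p'<\beta$. We claim that
\begin{equation}\label{poly}
X_N\lesssim(N+1)^{1/\eta}.
\end{equation}

First let $w$ be flat, $|w|_p\le1$, and $w=0$ on $B(Q)$. The sequences $z_{il}=K^Q_{il}Gw$ are flat. By \eqref{sup} and Lemma~\ref{l.comm}(a), (b),
$$
|z_{il}|_\infty\lesssim2^{-\beta\kappa-\delta m},\qquad |z_{il}|_1\lesssim2^{(1-\beta)\kappa-\delta m},
$$
and so $|z_{il}|_p\lesssim2^{(1/p-\beta)\kappa-\delta m}$. For $a\le N$ the norm $|1_{\D_a(Q)}Gz_{il}|_p$ is bounded both by $A|z_{il}|_1$ and by $X_N|z_{il}|_p$. Taking a geometric mean of these bounds and using \eqref{ident}, we obtain
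\begin{equation}\label{outer}
|1_{\D_a(Q)}Gw|_p\lesssim X_N^{1-\eta}\sum_{i,l}2^{(1/p+\eta/p'-\beta)\kappa-\delta m}\lesssim X_N^{1-\eta}.
\end{equation}

Now let $w$ be any flat sequence with $|w|_p\le1$. For $I\in\D_a(R)$, $a\le N$, write
$$
Gw(I)=G(1_{B(I)}w)(I)+\sum_{I\subset Q\subsetneq R}G(1_{B(\widehat Q)\setminus B(Q)}w)(I)+G(1_{\D\setminus B(R)}w)(I).
$$
When $Q$ runs over one level, the sets $B(Q)$ have bounded overlap, and so do the sets $B(\widehat Q)$. Therefore, in $\ell^p(\D_a(R))$, the first term has norm $\lesssim1$ by \eqref{sup}. By \eqref{outer}, the last term and each of the $a$ levels in the middle sum have norm $\lesssim X_N^{1-\eta}$. Thus $X_N\lesssim1+(N+1)X_N^{1-\eta}$, and \eqref{poly} follows.

\emph{Step 3: exponential decay.} Again let $w$ be flat, $|w|_p\le1$, and $w=0$ on $B(Q)$, where $Q\in\D_j$. We improve the estimate of $|z_{il}|_1$.

Split $P_{j+l}Gw$ into the part on the intervals $J\subset Q^*\dotplus n$, $|n|\le2^\kappa$, and the remainder. These $J$ lie in three dyadic intervals of length $2^\kappa|Q^*|$, at most $2\kappa+m$ levels below them. So the first part has $\ell^p$-norm at most $3X_{2\kappa+m}$, and we apply Lemma~\ref{l.comm}(c) to it. To the remainder we apply \eqref{sup} and Lemma~\ref{l.comm}(b), summed over $|n|>2^\kappa$. As a result,
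$$
|z_{il}|_1\lesssim2^{(1/p'-\beta)\kappa-\delta m}X_{2\kappa+m}+2^{(1-2\beta)\kappa-\delta m}\lesssim2^{-\varepsilon(|i|+|l|)}.
$$
Here we used \eqref{poly}, $\beta>1/p'$ and $\beta>1/2$. Now \eqref{ident} and \eqref{col2} give
\begin{equation}\label{decay}
|1_{\D_a(Q)}Gw|_p\lesssim\theta^a.
\end{equation}

\emph{Step 4: summation.} The hypotheses are symmetric, so \eqref{col} and \eqref{decay} also hold for the transpose of $G$, with $p'$ in place of $p$. On a cell of the second kind the two versions of \eqref{decay} give $\|G^{a,b}_{Q,n}\|\lesssim\min(\theta^a,\theta^b)$. On a cell of the first kind $G^{a,b}_{Q,n}$ is a piece of one column or one row, and \eqref{col} applies. This proves the first estimate in \eqref{cells}.

For fixed $a,b,n$, different cells share neither rows nor columns. Hence
$$
\|P_iGP_l\|\lesssim\sum_{a-b=i-l}\theta^{a+b}\lesssim\theta^{|i-l|},
$$
and $G$ is bounded in $\ell^p$. Finally, $TGe_I=GTe_I=e_I$ for all $I$, so $G=T^{-1}$.
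\end{proof}

\section{Case $p\ne2$}\label{s.p}

For $p=2$, Proposition~\ref{p.inv} is already a statement about $L^2$. For other $p$ it concerns $\ell^p$ rather than $L^p$, and we must compare two systems of coordinates. In this section $T$, $\chi_Q$ and $K^Q$ act on Haar series, and we assume that $T^{(2)},T^{(p)}\in\A_p$.

Let $p\ge2$, $\sigma=1/2-1/p$ and $|Q|=1$. On level $i$ we have $x^{(p)}=2^{\sigma i}x^{(2)}$. Writing $K=K^Q_{il}$, we get
\begin{gather*}
(Ku)^{(p)}=2^{\sigma i}K^{(2)}u^{(2)}=2^{\sigma l}K^{(p)}u^{(2)},\\
(Ku)^{(2)}=2^{-\sigma i}K^{(p)}u^{(p)}=2^{-\sigma l}K^{(2)}u^{(p)}.
\end{gather*}
In each line choose the expression with the smaller factor, and apply Lemma~\ref{l.comm}(c) with $r=2$ and $r=p$, respectively. Since $\min(i,l)\le\kappa$, $\max(i,l)\ge0$ and $\sigma+1/2=1/p'<\beta$, we obtain
\begin{align}
|(K^Q_{il}u)^{(p)}|_1&\lesssim2^{-\varepsilon(|i|+|l|)}\|P_lu\|_2,\label{2p}\\
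|(K^Q_{il}u)^{(2)}|_1&\lesssim2^{-\varepsilon(|i|+|l|)}\|P_lu\|_p.\label{p2}
\end{align}

\begin{propos}\label{p.Lp}
Let $2\le p<\infty$ and $T^{(2)},T^{(p)}\in\A_p$. Suppose that $T$ has an inverse $G$ in $L^2$ and that $\|Gh_I\|_p\lesssim|I|^{1/p}$ for $I\in\D$. Then there is $p_1>p$ such that $G$ extends boundedly to $L^r$ for all $r\in[2,p_1)$.
\end{propos}

\begin{proof}
If $x$ is a Haar polynomial with $\chi_Qx=0$, then $\chi_QGx=GK^QGx$ in $L^2$, and hence coefficientwise in any coordinates. Together with \eqref{cotype}, this shows that Lemma~\ref{l.hole} applies to $T^{(p)}$ with $q=p$.

Consider a cell with $|Q|=1$ and a function $x$ in the span of $\{h_J:J\in\D_b(Q\dotplus n)\}$. Put $y=G^{a,b}_{Q,n}x$. We claim that
$$
\|y\|_p\lesssim\theta^a\|x\|_2.
$$
For a cell of the second kind, apply \eqref{2p} to $u=Gx$, and then \eqref{col2}. For a cell of the first kind, use \eqref{col} if $b=0$. If $a=0$, then $y$ is a multiple of $h_Q$, and boundedness of $G$ in $L^2$ is enough.

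The function $|y|$ is constant on dyadic intervals of length $2^{-a}$. Therefore, if $p_1>p$ is close enough to $p$,
$$
\|y\|_{p_1}\le2^{a(1/p-1/p_1)}\|y\|_p\lesssim\|x\|_2.
$$
On the other hand, \eqref{cells} for $T^{(2)}$ gives $\|y\|_2\lesssim\theta^{a+b}\|x\|_2$. Let $2\le r<r_1<p_1$. By H\"older's inequality, $\|y\|_{r_1}\lesssim\theta^{a+b}\|x\|_2$ with a new $\theta<1$. It remains to rescale, apply Lemma~\ref{l.shift}, and sum over $a,b\ge0$ and $|n|\le3$.
\end{proof}

Inverses taken in two different spaces might a priori be different matrices. The next lemma shows that they cannot differ everywhere along a level.

\begin{lemma}\label{l.cons}
Let $1<p<\infty$. Suppose that $T^{(2)},T^{(p)}\in\A_p$ are invertible in $\ell^2$ and $\ell^p$, respectively, and let $G$ and $\widetilde G$ be the corresponding operators on Haar series. If $2^N\ge\max(|I|,|J|)$, then
$$
\inf_{\tau\in2^N\Z}\bigl|\bigl((\widetilde G-G)h_{J+\tau},h_{I+\tau}\bigr)\bigr|=0.
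$$
\end{lemma}

\begin{proof}
Passing to $T^*$ if necessary, assume that $p\ge2$. Let $|Q|=1$, and let $x$ belong to the span of $\{h_R:R\in\D_n(Q)\}$, with $\|x\|_\infty\le1$. By \eqref{cells}, $u=\widetilde Gx$ satisfies $\|P_lu\|_p\lesssim\theta^{|l-n|}$. The function $\chi_Qu$ is supported in $3Q$ and so belongs to $L^2$. Since $T\chi_Qu=x+K^Qu$, estimate \eqref{p2} gives
$$
\|\chi_Qu-Gx\|_2\lesssim\|K^Qu\|_2\lesssim\sum_l2^{-\varepsilon|l|}\theta^{|l-n|}=:\alpha_n\to0,\qquad n\to\infty.
$$
For an arbitrary $Q$ the bound becomes $\alpha_n|Q|^{1/2}$.

Let $d$ be the infimum in question. Take $Q$ of length $2^n|J|$ and $x=\sum\pm h_{J+\tau}$, where $\tau\in2^N\Z$ runs over the values for which both $I+\tau$ and $J+\tau$ lie in $Q$. For large $n$ there are at least $2^{-N-1}|Q|$ such values. Averaging the squared estimate over all signs, we get $2^{-N-1}|Q|\,d^2/|I|\lesssim\alpha_n^2|Q|$. Hence $d=0$.
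\end{proof}

\section{Case of an arbitrary generator}

Comparing wavelet and Haar square functions through the Fefferman--Stein inequality is a standard device (cf.\ \cite{FJ}). The point of the next proposition is that it also works for the biorthogonal system, about which nothing is assumed.

\begin{propos}\label{p.unc}
Let $1<p<\infty$. If $\{\psi_I\}$ is an unconditional basis in $L^p$, then $T_\psi$ is an isomorphism of $L^p$.
\end{propos}

\begin{proof}
By reflexivity, the biorthogonal system $\{\psi^I\}$ is an unconditional basis in $L^{p'}$. Also, $\|\psi^I\|_{p'}\le A|I|^{-1/p}$ for some $A$. Choose a bounded compactly supported $\varphi$ with $\|\psi-\varphi\|_p\le1/(2A)$. Then $|(\varphi_I,\psi^I)|\ge1/2$, whence $M(|I|\psi^I)\gtrsim1_I$. Clearly $M\psi_I\gtrsim1_I$ as well.

Let $x=\sum\xi_I\psi_I$ and $y=\sum\eta_I|I|\psi^I$ be finite sums. By (A) and (B),
$$
\Bigl\|\sum\xi_Ih_I\Bigr\|_p\lesssim\|x\|_p,\qquad \Bigl\|\sum\eta_Ih_I\Bigr\|_{p'}\lesssim\|y\|_{p'}.
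$$
Moreover, $(x,y)=(\sum\xi_Ih_I,\sum\eta_Ih_I)$, and such $y$ are dense in $L^{p'}$. So the second estimate implies $\|x\|_p\lesssim\|\sum\xi_Ih_I\|_p$.
\end{proof}

For an operator $U$ in $L^p$ and $\tau\in\R$, put $U_\tau x=\bigl(U(x(\cdot-\tau))\bigr)(\cdot+\tau)$.

\begin{propos}\label{p.transf}
Let $1<p<\infty$, and let $U$ be a bounded operator in $L^p$ which commutes with $x\mapsto x(2\,\cdot)$ and satisfies
\begin{equation}\label{ap}
\lim_{N\to\infty}\sup_{\tau\in2^N\Z}\|U_\tau x-Ux\|_p=0,\qquad x\in L^p.
\end{equation}
Then $\|Ux\|_2\le\|U\|_{L^p\to L^p}\|x\|_2$ for all $x\in L^p\cap L^2$.
\end{propos}

\begin{proof}
By density we may assume that $x$ is bounded and compactly supported. Let $0<\lambda<\|Ux\|_2\le\infty$. Choose $R$ so that $x$ is supported in $[-R,R]$ and $\int_{-R}^R\min(|Ux|,R)^2>\lambda^2$. By \eqref{ap}, there is $N$ with $2^N>2R$ such that this inequality persists for all $U_{\nu2^N}x$, $\nu\in\Z$. Hence there are functions $z_\nu$ with
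$$
0\le z_\nu\le\min(|U_{\nu2^N}x|,R)^2\,1_{[-R,R]},\qquad\int z_\nu=\lambda^2.
$$
For $l\ge1$ define
$$
Y_l(t)=\sum_{\nu=1}^{2^l-1}|x(2^{l+N}t-\nu2^N)|^2,\qquad Z_l(t)=\sum_{\nu=1}^{2^l-1}z_\nu(2^{l+N}t-\nu2^N).
$$
The terms with index $\nu$ are supported where $|t-\nu2^{-l}|<2^{-l-1}$. Thus $Y_l$ and $Z_l$ are uniformly bounded and vanish outside $[0,1]$. They converge weakly in $L^2[0,1]$ to the constants $2^{-N}\|x\|_2^2$ and $2^{-N}\lambda^2$.

The operator $U$ takes $x(2^{l+N}t-\nu2^N)$ to $(U_{\nu2^N}x)(2^{l+N}t-\nu2^N)$. By (B), every convex combination satisfies
$$
\Bigl\|\Bigl(\sum_l\mu_lZ_l\Bigr)^{1/2}\Bigr\|_p\le\|U\|\,\Bigl\|\Bigl(\sum_l\mu_lY_l\Bigr)^{1/2}\Bigr\|_p.
$$
By Mazur's theorem, some sequence of convex combinations of the pairs $(Y_l,Z_l)$ converges in norm, and hence in measure, to the pair of constants. Bounded convergence now gives $\lambda\le\|U\|\,\|x\|_2$.
\end{proof}

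\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t.1}]
By Proposition~\ref{p.unc}, $T=T_\psi$ has an inverse $G$ in $L^p$. Both operators commute with the dyadic dilation. If $x$ is a Haar polynomial and $N$ is large, then $T_\tau x=Tx$ for all $\tau\in2^N\Z$. By density, $T$ satisfies \eqref{ap}. So does $G$, because $G_\tau-G=G_\tau(T-T_\tau)G$.

By Proposition~\ref{p.transf}, $T$ and $G$ are mutually inverse maps of $L^p\cap L^2$ which are bounded in both norms. The Riesz--Thorin theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.2}]
Put $T=T_\psi$. By Lemma~\ref{l.reg}, $T^{(p)}\in\A_p$.

$(ii)\Rightarrow(iii)$. Take the normalized dyadic dilations of $g_k$ and $g^k$. By \eqref{cotype}, their $p$- and $p'$-coordinates satisfy the hypothesis of Proposition~\ref{p.inv}.

$(iii)\Rightarrow(ii)$. By \eqref{cells}, the columns and rows of the inverse $G$ satisfy $[u^I]_{p,1}+[v^I]_{p',1}\lesssim1$. So they are the coordinates of bounded families in $L^p$ and $L^{p'}$.

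$(iii)\Rightarrow(i)$. The rows of $G$ give a biorthogonal system $\{\psi^I\}\subset L^{p'}$. For $x\in L^p$ consider the formal series $u=Gx=\sum(x,\psi^I)h_I$. By \eqref{cells}, $Tu=x$ and
$$
\|P_ju\|_p\lesssim\sum_l\theta^{|j-l|}\|P_lx\|_p\to0,\qquad|j|\to\infty.
$$
The inner series of level $j$ converges to $TP_ju$. The partial sums of the outer series are $T\Pi u=\Pi x+(T\Pi-\Pi T)u$, and they tend to $x$ by \eqref{flux}.

$(i)\Rightarrow(iii)$. Let $\Delta_jx=\sum_{I\in\D_j}(x,\psi^I)\psi_I$. By the Banach--Steinhaus theorem, the projections $\sum_{j=L_1}^{L_2}\Delta_j$ are uniformly bounded, and $\sup_{I\in\D_0}\|\psi^I\|_{p'}<\infty$. Dilations of these $\psi^I$ provide the sequences $v^I$ required in Proposition~\ref{p.inv}.

Next we show that for finite sums $y=\sum c_k\psi(\cdot-k)$,
\begin{equation}\label{stab}
|c|_p\lesssim\|y\|_p.
\end{equation}
For $L\ge1$ and $\nu\in\Z$ let $\phi_\nu(t)=\max(0,1-|t-\nu|/L)$ and $y_\nu=\sum_kc_k\phi_\nu(k)\psi(\cdot-k)$. Biorthogonality gives $|c_\nu|\lesssim\|y_\nu\|_p$. Further,
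$$
\Bigl(\sum_\nu|\phi_\nu(k)-\phi_\nu(t)|^p\Bigr)^{1/p}\lesssim L^{-1/p'}|t-k|,\qquad|t\psi(t)|\lesssim\br t^{-2}.
$$
Hence, with constants independent of $L$,
$$
|c|_p\lesssim\Bigl(\sum_\nu\|\phi_\nu y\|_p^p\Bigr)^{1/p}+\Bigl(\sum_\nu\|y_\nu-\phi_\nu y\|_p^p\Bigr)^{1/p}\lesssim L^{1/p}\|y\|_p+L^{-1/p'}|c|_p.
$$
Taking $L$ large, we get \eqref{stab}.

Now let $x=|J|^{-1/p}h_J$ and $u=\sum(x,\psi^I)h_I$. By \eqref{stab} and dilation, $\|P_ju\|_p\lesssim\|\Delta_jx\|_p$. The nonzero vectors $\Delta_jx$, $|j|\le L$, form basic sequences with uniformly bounded basis constants. So (C) gives $[u^{(p)}]_{p,q}\lesssim1$, with $q<\infty$ independent of $J$. Since $Tu=\sum_j\Delta_jx=x$, we may take $u^J=u^{(p)}$ in Proposition~\ref{p.inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.3}]
Theorem~\ref{t.1} gives $(i)\Leftrightarrow(ii)\Rightarrow(iii)$.

$(iii)\Rightarrow(iv)$. By Theorem~\ref{t.2}, both inverses $G$ and $\widetilde G$ of Lemma~\ref{l.cons} exist. Their columns and rows are the solutions in $(D_2)$ and $(D_p)$. It suffices to show that $G=\widetilde G$ as matrices.

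Fix $I,J\in\D$ and $\alpha>0$. Let $\{\psi^R\}$ be the biorthogonal system in $L^{p'}$, so that $(\widetilde Gh_J,h_I)=|I|(h_J,\psi^I)$. Choose a finite sum $y=\sum c_R\psi_R$ with $\|h_J-y\|_p<\alpha$. If $N$ is large and $\tau\in2^N\Z$, then $(y(\cdot-\tau),\psi^{I+\tau})=(y,\psi^I)$. Therefore
$$
|(\widetilde Gh_{J+\tau},h_{I+\tau})-(\widetilde Gh_J,h_I)|\le C_I\alpha,\qquad\tau\in2^N\Z.
$$
The same argument in $L^2$ gives this estimate for $G$. By Lemma~\ref{l.cons}, $|((\widetilde G-G)h_J,h_I)|\le2C_I\alpha$, and $\alpha$ is arbitrary.

$(iv)\Rightarrow(ii)$. By Theorem~\ref{t.2}, $T_\psi$ is invertible in $L^2$. Apply Proposition~\ref{p.Lp} to $T_\psi$ if $p\ge2$, and to $T_\psi^*$ with the exponent $p'$ if $p\le2$. Together with Lemma~\ref{l.reg}, this shows that $T_\psi$ and its inverse are bounded on $L^2\cap L^p$ in the norm of $L^p$. This proves (ii).

Proposition~\ref{p.Lp} gives the same conclusion for all exponents from $2$ to slightly beyond $p$. Applied with the exponent $2$ to both $T_\psi$ and $T_\psi^*$, it also gives a neighbourhood of $2$. The last assertion follows.
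\end{proof}

\begin{proof}[Proof of Corollary \ref{c.1}]
Extended by zero, $f$ is regular. The Haar series of $f_I$ involves only intervals $J\subset I$, and the coefficient of $h_I$ is $(f,h)\ne0$. Hence $T_f$ is bijective on the formal series over the subintervals of any $I$, and $T_fg_I=h_I$.

Suppose that $[g^{(p)}]_{p,q}<\infty$ for some finite $q\ge p$. If $g\in L^p$, this holds by \eqref{cotype}. If the system is a basis, it holds by (C), because then $h=\sum_jT_fP_jg$ and $\|T_fP_jg\|_p=\|f\|_p\|P_jg\|_p$.

Let $G$ be given by $Gh_I=g_I$. The series $\chi_Qg_I$ and $GK^Qg_I$ involve only subintervals of $I$ and have the same image under $T_f$, so they coincide. Lemma~\ref{l.hole} gives $\|P_ag\|_p\lesssim\theta^a$, and in particular $g\in L^p$. The block $P_{j+a}G^{(p)}P_j$ has norm $\|P_ag\|_p$ in $\ell^p$. So $G^{(p)}$ is bounded, and it inverts $T_f^{(p)}$.

By Theorem~\ref{t.2}, $\{f_I\}_{I\in\D}$ is a basis by scales. The expansion of a mean zero function on $[0,1]$ involves only $I\subset(0,1]$. Terms of one level have disjoint supports, so the expansion converges in the natural order. This proves the first assertion.

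If $g\in L^{\max(p,2)}$, then we have bases by scales in $L^p$ and $L^2$, and Theorem~\ref{t.3} applies. Conversely, let $T_f$ be an isomorphism of the mean zero subspace of $L^p[0,1]$. By dilation, translation and density it is an isomorphism of $L^p(\R)$. The proof of Theorem~\ref{t.1} then shows that $g=T_f^{-1}h\in L^p\cap L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.4}]
Necessity is obvious in both parts. For sufficiency put $p=2$ in part (a), and fix $\beta$ with $1/p'<\beta<s$.

Let $\varphi$ be a real compactly supported orthonormal wavelet of class $C^1$. The operator $U=T_\varphi$ is unitary, so by Lemma~\ref{l.reg} it is an isomorphism of every $L^r$, $1<r<\infty$. The standard almost diagonal estimate for operators with $T1=T^*1=0$ \cite[Chapter~8]{MC} states that, for $J\in\D_m(I\dotplus n)$,
$$
|(T\varphi_J,\varphi_I)|+|(T\varphi_I,\varphi_J)|\lesssim|I|^{1/2}|J|^{1/2}\,2^{-m(1/2+\beta)}\br n^{-1-\beta}.
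$$
There are $2^m$ such $J$, and passing to $p$-coordinates costs at most $2^{m(1/2-1/p)}$. Hence for $W=U^{-1}TU$ both $W^{(2)}$ and $W^{(p)}$ satisfy \eqref{AD} with $\delta=\beta-1/p'$.

By Lemma~\ref{l.reg}, $\varphi_I=\sum_J\lambda_{JI}h_J$ with $\sum_J|\lambda_{JI}||J|^{1/r}\lesssim|I|^{1/r}$ for $r=2$ and $r=p$. Each $h_J$ is a difference of two indicators of dyadic intervals. Summing the corresponding solutions, we solve $Tu=T^*v=\varphi_I$ with $\|u\|_2+\|v\|_2\lesssim|I|^{1/2}$. In part (b) we also have $\|u\|_p\lesssim|I|^{1/p}$. Since $WU^{-1}u=W^*U^{-1}v=h_I$, part (a) follows from Proposition~\ref{p.inv} and part (b) from Proposition~\ref{p.Lp}.
\end{proof}

\section{Some final remarks and examples}

\begin{example}\label{e.cz}\rm
The threshold $1/2$ in Theorem~\ref{t.4}(a) cannot be lowered. Let $0<s<1/2$. Take a smooth function $\phi$, $0\le\phi\le1$, supported in $(\frac12,\frac32)$ and equal to $1$ near $\xi=1$. Let $T$ be the Fourier multiplier with symbol
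$$
\mu(\xi)=1-\phi(\xi)+\phi(\xi)|\xi-1|^s.
$$
Then $Tx=x+k*x$, where $|k(t)|+|k'(t)|\lesssim\br t^{-1-s}$. So $T$ is a Calder\'on--Zygmund operator of order $s$, and $T1$ and $T^*1$ are constants. It is not invertible, because $\mu(1)=0$.

However, $1/\mu-1$ belongs to $L^2$ and is supported in $(\frac12,\frac32)$. On this interval $|\widehat{1_I}|\lesssim\min(|I|,1)\le|I|^{1/2}$. Hence $Tu=1_I$ has a solution with $\|u\|_2\lesssim|I|^{1/2}$, and the same holds for $T^*$.

In $\R^d$ the same construction with $|\xi-(1,\dots,1)|^s$, and with cubes in place of intervals, works whenever $s<\min(1,d/2)$.
\end{example}

\begin{example}\label{e.rough}\rm
Regularity cannot be dropped from Theorem~\ref{t.2}. Following \cite[Example~2]{AT}, let $f=\sum_{k\ge0}c_kh_{(0,2^{-k}]}$, where $\sum c_kz^k=(1-\sqrt2z)^\gamma$ and $0<\gamma<1/2$. The set $\D$ splits into chains in which each interval is followed by its left half. On each chain $T_f^{(2)}$ is convolution with the Taylor coefficients of $(1-z)^\gamma$. Thus $T_f$ is bounded and not invertible in $L^2$. Yet the equations in $(D_2)$ have solutions with bounded norms, since the coefficients of $(1-z)^{-\gamma}$ are square summable.
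\end{example}

\begin{example}\rm
In $(D_p)$ the existence of the functions $g_k$ cannot be weakened to completeness. Let $\psi=h-h_{(0,\frac12]}-h_{(\frac12,1]}$. The functions $g^k=\sum_{I\supset(k,k+1]}|I|^{-1}h_I$ solve $T_\psi^*g^k=h(\cdot-k)$ and are bounded in every $L^{p'}$.

The Rademacher functions $r_j=\sum_{I\in\D_j((0,1])}h_I$ satisfy $T_\psi r_j=r_j-r_{j+1}$. Hence
$$
T_\psi\sum_{j=0}^{n-1}\Bigl(1-\frac jn\Bigr)r_j=h-\frac1n\sum_{j=1}^nr_j\to h,
$$
and the system is complete in $L^p$. But the expansion of $h$ by scales is $\sum_{j\ge0}(r_j-r_{j+1})$, which diverges.
\end{example}

\begin{remark}\rm
The assumption $T1=T^*1=0$ enters Theorem~\ref{t.4} through the decay in $m$ in \eqref{AD}. We do not know whether part (a) remains true without it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT18} S.~V. Astashkin and P.~A. Terekhin, \emph{Sequences of dilations and translations in function spaces}, J. Math. Anal. Appl. \textbf{457} (2018), 645--671.

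\bibitem{AT} S.~V. Astashkin and P.~A. Terekhin, \emph{Sequences of dilations and translations equivalent to the Haar system in $L^p$-spaces}, J. Approx. Theory \textbf{274} (2022), 105672; arXiv:2005.04648.

\bibitem{BL} H.-Q. Bui and R.~S. Laugesen, \emph{Wavelet frame bijectivity on Lebesgue and Hardy spaces}, J. Fourier Anal. Appl. \textbf{19} (2013), 376--409.

\bibitem{CD} A. Cohen and I. Daubechies, \emph{A stability criterion for biorthogonal wavelet bases and their related subband coding scheme}, Duke Math. J. \textbf{68} (1992), 313--335.

\bibitem{D} R. Datko, \emph{Extending a theorem of A.~M.~Liapunov to Hilbert space}, J. Math. Anal. Appl. \textbf{32} (1970), 610--616.

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. \textbf{120} (1984), 371--397.

\bibitem{F} T. Figiel, \emph{Singular integral operators: a martingale approach}, in: Geometry of Banach Spaces (Strobl, 1989), Cambridge Univ. Press, 1990, 95--110.

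\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{GR} J. Garc\'{\i}a-Cuerva and J.~L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, 1985.

\bibitem{Gr} G. Gripenberg, \emph{Wavelet bases in $L^p(\R)$}, Studia Math. \textbf{106} (1993), 175--187.

\bibitem{GG} V.~I. Gurarii and N.~I. Gurarii, \emph{Bases in uniformly convex and uniformly smooth Banach spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 210--215.

\bibitem{J} R.~C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. \textbf{41} (1972), 409--419.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{M} Y. Meyer, \emph{Wavelets and Operators}, Cambridge Univ. Press, 1992.

\bibitem{MC} Y. Meyer and R. Coifman, \emph{Wavelets: Calder\'on--Zygmund and Multilinear Operators}, Cambridge Univ. Press, 1997.

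\bibitem{P} W. Pompe, \emph{Unconditional biorthogonal wavelet bases in $L^p(\R^d)$}, Colloq. Math. \textbf{92} (2002), 19--34.

\bibitem{T} P.~A. Terekhin, \emph{Affine Riesz bases and the dual function}, Sb. Math. \textbf{207} (2016), 1287--1318.

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\bibitem{W} P. Wojtaszczyk, \emph{Wavelets as unconditional bases in $L_p(\R)$}, J. Fourier Anal. Appl. \textbf{5} (1999), 73--85.

\end{thebibliography}

\end{document}
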